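\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\title{Sutured ECH and Contact Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand\ech{\mathit{ECH}}
\newcommand\ecc{\mathit{ECC}}
\newcommand\sfh{\mathit{SFH}}
\newcommand\hfp{\mathit{HF}^+}
\newcommand\hfk{\widehat{\mathit{HFK}}}
\newcommand\HM{\widehat{\mathit{HM}}}
\newcommand\EH{\mathit{EH}}
\newcommand\PD{\operatorname{PD}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\E{\mathcal{E}}
\newcommand\s{\mathfrak{s}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathbb{F}}
\newcommand\ee{\mathsf{e}}
\newcommand\hh{\mathsf{h}}
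\newcommand\step[1]{\medskip\noindent\textit{Step #1.}}

\begin{document}
\begin{abstract}
We construct maps on sutured ECH for arbitrary contact embeddings. They are functorial, preserve the contact class, and satisfy the bypass exact sequence. We also prove the conjecture of Colin, Ghiggini, and Honda that sutured ECH is isomorphic to sutured Floer homology compatibly with relative Spin$^c$ structures, relative gradings, and contact classes.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
In \cite{chen}, Chen adapted the contact handle maps of Baldwin and Sivek \cite{bs1} to the sutured embedded contact homology (ECH) of Colin, Ghiggini, Honda, and Hutchings \cite{cghh}. He showed that attaching a contact 2-handle induces a map which preserves the contact class $c(M)=[\emptyset]$, and he announced a bypass exact triangle as work in progress. His theorem does not say whether a composition of handle maps depends on the handle decomposition. In sutured Floer homology and sutured monopole homology there are maps for general inclusions, due to Honda--Kazez--Mati\'c \cite{hkm2} and Li \cite{li}. For ECH the closest result is the convex gluing map of \cite[Theorem 1.10]{cghh}, which is stated under the assumption that sutured ECH has suitable cobordism maps.

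Our first result extends Chen's theorem to all contact embeddings. Sutured ECH and sutured Floer homology are taken over $\F=\Z/2$.

\begin{thm}\label{thm:main}
Every contact embedding $f\colon N\to M$ between compact contact 3-manifolds with sutured or convex boundary induces a linear map
\[f_*\colon \ech(N)\to\ech(M)\]
with the following properties.
\begin{enumerate}
\item The map $f_*$ depends only on the contact isotopy class of $f$. Moreover $\mathrm{id}_*=\mathrm{id}$ and $(f'\circ f)_*=f'_*\circ f_*$.
\item It sends $c(N)$ to $c(M)$. For $A\in H_1(N)$, it sends $\ech(N,A)$ to $\ech(M,f_*A)$ and preserves relative gradings.
\item If $f$ attaches a contact 1-handle, then $f_*$ is an isomorphism. If $f$ attaches a contact 2-handle, then, over a Novikov field, $f_*$ is identified with the monopole Floer map of the corresponding surgery cobordism between closures.
\item If $M^0\subset M^1\subset M^2$ are two consecutive bypass attachments of a bypass triple, then
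\[\ech(M^0)\longrightarrow\ech(M^1)\longrightarrow\ech(M^2)\]
is exact.
\end{enumerate}
\end{thm}

By (1), compositions of these handle maps do not depend on the handle decomposition. Part (1) also removes the dependence on the boundary values of the contact form from the naturality theorem of \cite{kst}.

Our second result identifies the class that these maps preserve. Colin, Ghiggini, and Honda \cite{cgh-sut} proved that $\ech(M)\cong\sfh(-M,-\Gamma)$, with a partial splitting along relative Spin$^c$ structures and with no information about contact classes. They posed the following statement as \cite[Conjecture 1.1]{cgh-sut}. It contains \cite[Conjecture 1.5]{cghh}.

\begin{thm}\label{thm:sfh}
Let $(M,\Gamma,\xi)$ be a sutured contact 3-manifold. For every $A\in H_1(M;\Z)$ there is an isomorphism of relatively graded vector spaces
\[\ech(M,A)\cong\sfh(-M,-\Gamma,\s_\xi+\PD(A)).\]
For $A=0$ it sends $c(M)$ to the Honda--Kazez--Mati\'c class $\EH(M,\Gamma,\xi)$.
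\end{thm}

The proofs start from a map $\iota\colon\ech(M)\to\ech(Z)$, defined for every closed contact manifold $Z\supset M$ by stretching, in the spirit of \cite{cghh,cgh0,kst}. The main point is that, with twisted coefficients, $\iota$ is an isomorphism onto a summand when $Z$ is a suitable closure of $M$. The closure is modelled on those of \cite{km,bs1}. Its extra Reeb orbits cancel by the mechanism found in Hutchings and Sullivan's twisted computation for $T^3$ \cite{hs}; see also \cite{wendl2}. On the Heegaard Floer side we use an argument of Ni \cite{ni1}, and we follow contact classes through surgeries as Baldwin and Sivek do in \cite{bs2}, where the contact classes in sutured monopole and sutured Floer homology are identified.

We do not claim that the isomorphism of Theorem \ref{thm:sfh} is canonical, or that it intertwines $f_*$ with the maps of \cite{hkm2}. Also, our 2-handle map comes from the same surgery as Chen's, but we do not compare his auxiliary identifications with ours.

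The article is organized as follows. Section \ref{sec:prelim} recalls the results we use and constructs $\iota$ and the closures. The computation of the ECH of a closure is stated there and proved in Section \ref{sec:proof}. Section \ref{sec:emb} proves parts (1)--(3) of Theorem \ref{thm:main}, Section \ref{sec:bypass} proves part (4), and Section \ref{sec:sfh} proves Theorem \ref{thm:sfh}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Definitions and conventions}
\subsubsection{Sutured contact manifolds and their ECH}
Let $(M,\Gamma,\alpha)$ be a sutured contact 3-manifold in the sense of \cite{cghh}, with $\xi=\ker\alpha$. It may be disconnected but has no closed components. Let $(M^*,\alpha^*)$ be its completion. Near and outside $\partial M$ we have
\[\alpha^*=dt+\beta_\pm ,\]
where $\beta_\pm$ is a Liouville form on the completion $\widehat R_\pm$ of $R_\pm(\Gamma)$, equal to $e^\tau d\theta$ for $\tau\ge-1$. The surfaces $R_\pm$ lie at $t=\pm C$, and the vertical boundary lies at $\tau=0$. Contact embeddings preserve coorientations and are defined on a neighborhood of $M$ in $M^*$.

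We take $\alpha$ nondegenerate and fix a generic tailored almost complex structure $J$. Outside $M$, its restriction to $\xi$ is lifted from a complex structure on $\widehat R_\pm$ which sends $\partial_\tau$ to $\partial_\theta$ for $\tau\ge0$. Both $\alpha$ and $J$ are regarded as part of $M$. The set $\Spec(M)$ of actions of orbit sets is closed and discrete. For $L\notin\Spec(M)$, the orbit sets of action less than $L$ span a subcomplex $\ecc^L(M)$ with homology $\ech^L(M)$. Action thresholds will always be generic. The group $\ech(M,A)$ is relatively graded by $\Z/d_A$, where
\[d_A\Z=\langle e(\xi)+2\PD(A),H_2(M)\rangle .\]
So is $\sfh(-M,-\Gamma,\s_\xi+\PD(A))$ \cite{ju1}.

For generic $J$, a holomorphic current in a symplectization has ECH index $I\ge0$, with equality only for unions of trivial cylinders. A current with $I=1$ consists of trivial cylinders and one connected embedded curve, which has Fredholm index $1$ and satisfies the partition conditions \cite[Section 3]{hu}.

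\subsubsection{ECH of closed manifolds with twisted coefficients}
Let $\Lambda$ be the Novikov field over $\F$ in a variable $q$. A closed connected contact manifold $(Z,\xi)$ will come with an oriented link $\eta$, possibly empty, and a Thom form $\Omega$ supported in a tubular neighborhood of $\eta$. Its ECH is taken over $\Lambda$, with a current $\mathcal C$ weighted by $q^{\int_{\mathcal C}\Omega}$. Exact symplectic cobordisms go from the positive end to the negative end. They come with a closed 2-form, also called $\Omega$, extending the forms on the ends.

\begin{thm}[\cite{taubes}, {\cite[Theorems 1.3 and 1.9]{ht}}, {\cite[Theorem 5.1]{cg}}]\label{thm:ht}
For $L$-nondegenerate contact forms the following hold.
\begin{enumerate}
\item The group $\ech^L(Z,\lambda)$ is canonically independent of $J$. The unfiltered group $\ech(Z,A)$ is isomorphic to $\HM^{-*}(Z,\s_\xi+\PD(A))$, with the local coefficients given by $\eta$.
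\item An exact cobordism $X$ induces $\Phi^L(X)\colon\ech^L(Z_+,\lambda_+)\to\ech^L(Z_-,\lambda_-)$. These maps preserve $[\emptyset]$ and are compatible with composition, homotopy, scaling, and increasing $L$. The trivial cobordism from $e^a\lambda$ to $\lambda$ induces the inclusion map. The direct limit $\Phi(X)$ is the monopole Floer map of $X$, up to a unit.
\item For any cobordism-admissible $J$ with generic ends, $\Phi^L(X)$ is induced by a chain map with two properties. Its coefficient from $\Theta_+$ to $\Theta_-$ vanishes unless there is a broken holomorphic current from $\Theta_+$ to $\Theta_-$ with $I=0$. The coefficient is $1$ if all broken curves from $\Theta_+$ to $\Theta_-$ are covers of product cylinders in a product region.
\end{enumerate}
\end{thm}

Here a product region is a subset $([0,a]\times W,e^s\lambda_0)$ joining the two ends, on which $J$ preserves $\ker\lambda_0$, is independent of $s$ on $\ker\lambda_0$, and sends $\partial_s$ to a positive function of $s$ times the Reeb field. The statements in \cite{ht,cg} are for $\Omega=0$. The maps count Seiberg--Witten solutions, and the constructions preserve the relative homology class of a solution, which is the class of the broken current it converges to. The weights can therefore be carried along without change.

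The following notation also covers degenerate forms. For a contact form $\mu$ for $\xi$, put
\[\E(\mu)=\varinjlim\ech^1(Z,\mu'),\]
where $\mu'>\mu$ runs over $1$-nondegenerate forms decreasing to $\mu$. Then $\E(\lambda/L)=\ech^L(Z,\lambda)$ when $\lambda$ is $L$-nondegenerate. Exact cobordisms induce maps between these groups. In particular there are compatible maps $\E(\mu)\to\E(\mu')$ for $\mu\ge\mu'$, and their direct limit as $\mu\to0$ is $\ech(Z)$.

\subsubsection{Convex boundary and contact handles}
Call a contact embedding an \emph{equivalence} if it is invertible up to contact isotopy. Moving the boundary along a transverse contact vector field gives an equivalence. This covers adding an invariant collar, Giroux flexibility, and passing between convex and sutured boundary \cite[Section 4.1]{cghh}. We first prove Theorem \ref{thm:main}(1) for sutured boundary. It implies that equivalences induce isomorphisms, and from then on we pass freely between the two boundary conditions.

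We use the following description of a 2-handle.

\begin{lemma}[{\cite[Section 4.2.3]{bs1}}; see also {\cite[Proposition 3.1]{chen}}]\label{lem:bs}
Let $M_\gamma=M\cup h^2$ be obtained by attaching a contact 2-handle along $\gamma$. Attach a contact 1-handle $h^1$ at the endpoints of the cocore of $h^2$. Let $\widetilde M$ be $M$ with an invariant collar added, and let $K$ be a Legendrian realization of $\gamma$ in the collar. Contact $(+1)$-surgery on $K$ is surgery with the surface framing. Its result $\widetilde M_K$ is contactomorphic to $M_\gamma\cup h^1$, up to moving the boundary, by a map which is the identity on $M$.
\end{lemma}

The cocore of $h^2$ and the core of $h^1$ form a Legendrian knot with standard neighborhood $h^2\cup h^1$. The construction in Lemma \ref{lem:bs} identifies this solid torus, up to isotopy, with the surgery torus.

\subsection{From sutured to closed manifolds}\label{ss:iota}
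Near and outside $\partial M$, let $V$ be the sum of $t\partial_t$ and the Liouville field of $\beta_\pm$. Then $\mathcal L_V\alpha^*=\alpha^*$, and the contact Hamiltonian of $V$ is $t$. We cut this Hamiltonian off inside $M$ so that it is nondecreasing along the Reeb flow. To do so, choose a nondecreasing function $\kappa(t)$ which equals $t$ near $\pm C$ and vanishes outside thin collars of $R_\pm$. Use $\kappa(t)$ on these collars, and interpolate in $\tau$ between $\kappa(t)$ and $t$ near the vertical boundary.

Let $\phi_r$ be the resulting contact flow on $M^*$. For $r\ge0$ put
\[M_r=\phi_r(M)=\{\tau\le r,\ |t|\le Ce^r\},\qquad \alpha_r=(\phi_r^*\alpha^*)|_M .\]
The forms $\alpha_r$ are nondecreasing in $r$, equal $e^r\alpha$ near $\partial M$, and have the same closed orbits and actions as $\alpha$.

\begin{lemma}\label{lem:confine}
For each $L>0$ there is $r(L)$ such that the following holds for $r\ge r(L)$. Let $\overline X$ be one of:
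\begin{itemize}
\item the symplectization of $M^*$, or of a closed manifold containing $(M_r,\alpha^*)$;
\item the completion of an exact cobordism containing a product region $([0,\delta]\times M_r,e^s\alpha^*)$ with $e^\delta\le2$.
\end{itemize}
Give $\overline X$ an admissible almost complex structure. Assume that on $\R\times M_r$ it agrees with $J$ on $\xi$ and sends $\partial_s$ to $\rho(s)R_{\alpha^*}$, with $0<\rho\le1$. If the positive ends of a holomorphic curve $\mathcal C$ lie in $M$ and have total $\alpha$-action less than $L$, then $\mathcal C\subset\R\times\operatorname{int}M_r$, and its negative ends lie in $M$.
\end{lemma}

\begin{proof}
In the coordinate $\sigma=\int\rho\,ds$, the almost complex structure on $\R\times M_r$ is $J$. For every interval $\mathcal I$ of values of $\sigma$ we have
\begin{equation}\label{eq:energy}
\int_{\mathcal C\cap(\R\times M_r)}d\alpha^*\le 2L,\qquad
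\int_{\mathcal C\cap(\mathcal I\times M_r)}d\sigma\wedge\alpha^*\le2L(|\mathcal I|+1).
\end{equation}
Indeed, the 2-form which equals the symplectic form on the cobordism and $d\lambda_\pm$ on the ends is nonnegative on $\mathcal C$. By Stokes' theorem its integral is at most $2L$. It dominates $d\alpha^*$ on $\R\times M_r$, and it dominates $d\sigma\wedge\alpha^*$ for $0\le s\le\delta$. On the ends, each slice of $\mathcal C$ has action at most $2L$. This proves \eqref{eq:energy}.

We first build a vertical barrier. Suppose $\mathcal C$ passes through a point with coordinates $(\sigma_0,t_0,\tau=b)$, where $b\ge1$, and that the box
\[|\sigma-\sigma_0|\le e^b,\qquad|t-t_0|\le e^b,\qquad|\tau-b|\le1\]
lies in $\R\times M_r$. The map $(\sigma,t,\tau)\mapsto(e^{-b}(\sigma-\sigma_0),e^{-b}(t-t_0),\tau-b)$ identifies this box holomorphically with a fixed model $[-1,1]^3\times\Gamma$. It pulls the model contact form back to $e^{-b}\alpha^*$. By \eqref{eq:energy}, the image of $\mathcal C$ has area at most $8Le^{-b}$. For large $b$ this contradicts the monotonicity lemma. Fix such a $b$.

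Next we build horizontal barriers. On $\{\pm t\ge C\}$ the form $d\sigma+i\alpha^*$ has type $(1,0)$, and the projection to $\widehat R_\pm$ is holomorphic. Since $\widehat R_\pm$ is an open Riemann surface, we can solve $\bar\partial G_\pm=i\beta_\pm^{0,1}$ on it. Then
\[w_\pm=\sigma+it+G_\pm\]
is holomorphic. Let $m$ bound $|\operatorname{Im}G_\pm|$ on $\{\tau\le b\}$, and put
\[B_\pm=\{\tau\le b,\ \pm t\ge C,\ C+m+1<\pm\operatorname{Im}w_\pm<C+m+3\}.\]
These sets lie in $\{C+1<|t|<t_1\}$, where $t_1=C+2m+3$. Choose $r(L)>b+1$ with $Ce^{r(L)}>t_1+e^b+2L$. Then $\mathcal C$ misses $\{\tau=b,\ |t|\le t_1\}$.

A closed orbit through $\overline B_\pm$ has action greater than $2L$, so it is not an end of $\mathcal C$. Hence $\sigma$ is bounded on the part of $\mathcal C$ over $B_\pm$. On this part, $w_\pm$ is a proper holomorphic map to an infinite strip, and its image is bounded. Each component of this part is therefore a closed curve, which exactness forbids. So $\mathcal C$ misses $\R\times B_\pm$.

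The barriers enclose a compact neighborhood of $M$ in $\operatorname{int}M_r$. Every component of $\mathcal C$ has a positive end, so it lies over this neighborhood. All closed orbits there lie in $M$.
\end{proof}

We may take $r(L)$ nondecreasing in $L$.

\begin{Def}
Let $\mu$ be a contact form on a closed manifold $Z$. An \emph{$L$-chart} of $M$ in $(Z,\mu)$ is a contact embedding $j\colon M_r\to Z\setminus\operatorname{supp}\Omega$ with $r\ge r(L)$ and $j^*\mu<\alpha^*/L$.
\end{Def}

Given an $L$-chart, choose an $L$-nondegenerate form $\lambda>L\mu$ with $j^*\lambda=\alpha^*$, and extend $J$ generically. By Lemma \ref{lem:confine}, $\ecc^L(M)\otimes\Lambda$ is a subcomplex of $\ecc^L(Z,\lambda)$. Define $j_\#$ as the composition
\[j_\#\colon\ech^L(M)\otimes\Lambda\to\ech^L(Z,\lambda)=\E(\lambda/L)\to\E(\mu).\]

\begin{lemma}\label{lem:chart}
\begin{enumerate}
\item The map $j_\#$ does not depend on $\lambda$ or on the extension of $J$.
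\item Let $X$ be an exact cobordism from $(Z_+,\mu_+)$ to $(Z_-,\mu_-)$, and let $j_\pm$ be $L$-charts in its ends. If the Liouville flow carries $j_-$ to $j_+$ outside $\operatorname{supp}\Omega$, then $\Phi(X)\circ(j_+)_\#=(j_-)_\#$.
\item The map $j_\#$ is invariant under isotopy through $L$-charts.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (1) and (2) together. Fix any choice of $\lambda_+$ and $J_+$ for $j_+$. The Liouville flow embeds the symplectization of $Z_-$ in $\overline X$. For small $\delta>0$, choose $\lambda_-$ with $j_-^*\lambda_-=\alpha^*$ so that the graph of $\lambda_-/(e^\delta L)$ lies above $Z_-$ and below the graph of $\lambda_+/L$. This is possible by keeping the graph close to $Z_-$ away from a small neighborhood of the chart. After scaling, the region between the two graphs is a cobordism from $e^\delta\lambda_+$ to $\lambda_-$ with product region $[0,\delta]\times M_r$. Give it an almost complex structure as in Lemma \ref{lem:confine}.

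Let $\Theta$ be a generator of $\ecc^L(M)$. Apply Lemma \ref{lem:confine} to the levels of a broken curve starting at $\Theta$, from the top down. Every level lies in $\R\times M_r$, so it is a $J$-holomorphic curve in $\R\times M^*$. If the total ECH index is zero, then all levels are trivial and the curve ends at $\Theta$. Conversely, a broken curve from $\Theta$ to $\Theta$ has zero $d\alpha^*$-energy, so it covers product cylinders. By Theorem \ref{thm:ht}(3), the chain map sends $\Theta$ to $\Theta$. The composition law now gives the identity in (2) for these choices.

When $X$ has length zero, a single choice of $\lambda_-$ and $J_-$ serves for any two choices of $\lambda_+$ and $J_+$. This proves (1), and hence (2).

For (3), extend the isotopy to an ambient contact isotopy $g_u$ supported away from $\operatorname{supp}\Omega$. For small $u$ we may compute with $(g_u)_*\lambda$ and the pushforward of $J$. The cobordisms from $(g_u)_*\lambda/L$ to $\mu$, with positive ends identified by $g_u$, form a homotopy of exact cobordisms. So the map is locally constant in $u$.
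\end{proof}

A \emph{host} of $M$ is a closed connected contact manifold $Z$ together with a contact embedding $M\subset Z$ which avoids the chosen neighborhood of $\eta$. If $\mu|_M<\alpha/L$, then $\phi_{-r}\colon M_r\to M\subset Z$ is an $L$-chart for every $r\ge r(L)$, because $\alpha\le\alpha_r$. After restriction to $M_{r(L)}$ these charts are isotopic through $L$-charts, so they all give the same map. Letting $\mu\to0$ and $L\to\infty$, we obtain
\[\iota_{M,Z}\colon\ech(M)\otimes\Lambda\to\ech(Z).\]
This map preserves $[\emptyset]$, homology classes, and relative gradings. By Lemma \ref{lem:chart}(3), it is invariant under contact isotopies of $M$ in $Z\setminus\operatorname{supp}\Omega$.

There is a convenient way to compute it. Let $\lambda$ be a contact form on $Z$ extending $\alpha$. Define $\lambda_r$ to be $\alpha_r$ on $M$ and $e^r\lambda$ elsewhere. A closed orbit of $\lambda_r$ which avoids the interior of $M$ has action at least a fixed multiple of $e^r$. One which enters and leaves $M$ has action at least $C(e^r-1)$. Hence
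\begin{equation}\label{eq:stretch}
\E(\lambda_r/L)=\ech^L(M)\otimes\Lambda\qquad\text{for all large }r,
\end{equation}
and on this group $\iota_{M,Z}$ is the natural map $\E(\lambda_r/L)\to\ech(Z)$.

\subsection{Contact closures}\label{ss:closure}
Attach contact 1-handles to $M$ as in \cite[Section 2.2]{kst}. These are product pieces on which the Reeb field is $\partial_t$. Do this so that the result $M^+$ has connected suture and its surfaces $R_\pm$ have genus $g-1\ge1$. Choose an orientation-preserving diffeomorphism $\psi\colon R_+\to R_-$ which is the identity in the coordinates $(\tau,\theta)$ near the boundary.

Join $R_+$ to $R_-$ by a neck $R_+\times[0,n]$ with the form $dt+\beta_t$, where $\beta_t$ is a path of convex combinations from $\beta_+$ to $\psi^*\beta_-$. If the path is slow enough, this form is contact and its Reeb field is positively transverse to the slices. We obtain a manifold $E$ with boundary $\Gamma\times S^1_t$.

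Let $F$ be the union of a pair of pants and an annulus $[0,1]_z\times S^1_\theta$ joining two of its boundary circles. It has genus one and connected boundary. Put
\[Y=E\cup(F\times S^1_t).\]
Over the pair of pants use the form $dt+\beta$, where the Liouville field of $\beta$ enters along $\Gamma$ and exits along the other two circles. Over the annulus use $x(z)\,dt+y(z)\,d\theta$, with the curve $(x,y)$ chosen as follows. It starts upward along $\{x=1,\ y>0\}$. It then turns left around the origin, with positive curvature, through a total angle $2\pi$. It ends going upward along $\{x=1,\ y<0\}$.

This defines a contact form $\lambda$ on $Y$, with kernel $\bar\xi$. Over the annulus, its Reeb field is a positive multiple of $y'\partial_t-x'\partial_\theta$. Let $\eta\subset F\times\{\mathrm{pt}\}$ be a simple closed curve crossing the annulus once. We call the host $Y$ a \emph{closure} of $M$ of genus $g$. The part of $Y$ outside $M$ depends only on the germ of $\alpha$ along $\partial M$. So contact surgery in the interior of $M$ turns $Y$ into a closure of the surgered manifold.

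Let $\Sigma$ be the closed surface of genus $g$ formed by the middle slice of the neck and a copy of $F$. Choose $U=[z_0,z_1]\times T^2$ inside the curved part, containing $\{y'\le0\}$ in its interior, so that $\partial U$ contains no closed orbits. Outside $U$ the Reeb field is positively transverse to $\Sigma$. Outside $U\cup M$ it increases $t$. Therefore:
\begin{equation}\label{eq:positive}
\text{an orbit set $\Theta\subset Y\setminus U$ with $[\Theta]\cdot\Sigma=0$ lies in $M$.}
\end{equation}
The same holds for every $\lambda_r$.

Across the annulus the direction of the Reeb field traces a loop in $S^2$, which is contractible. Hence $\s_{\bar\xi}$ is represented by the Reeb field on $M$ extended by $\partial_t$. In particular $\langle c_1(\s_{\bar\xi}),\Sigma\rangle=2-2g$. Put
\[\ech(Y|\Sigma)=\bigoplus_{A\cdot\Sigma=0}\ech(Y,A).\]
By Theorem \ref{thm:ht}(1), this is the sutured monopole homology of $(-M,-\Gamma)$ with local coefficients \cite{km}. It is finite-dimensional.

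\begin{prop}\label{prop:closure}
For every closure $Y$, the map $\iota_{M,Y}\colon\ech(M)\otimes\Lambda\to\ech(Y|\Sigma)$ is an isomorphism.
\end{prop}

The proof is deferred to Section \ref{sec:proof}. It uses only the material above. In general a closure identifies distinct classes in $H_1(M)$ and coarsens the grading. The next lemma controls both effects.

\begin{lemma}\label{lem:homology}
Let $\mathcal F\subset H_1(M)$ be finite. For every sufficiently large $g$ there is a closure $Y$ of genus $g$ such that:
\begin{enumerate}
\item $H_1(M)\to H_1(Y)$ is injective on $\mathcal F$;
\item for every $A\in H_1(M)$, the grading of $\ech(Y,A)$ is defined modulo $\gcd(d_A,2g-2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Attaching 1-handles does not change $H_2$ and adds a free summand to $H_1$. For large $g$, we may take $M^+$ to be a boundary connected sum with a product sutured manifold of positive genus. Choose $\varphi\colon H_1(M^+)\to\Z$ which is nonzero on every nontorsion difference of elements of $\mathcal F$, and which equals $1$ on some curve in that product.

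Let $i_\pm\colon R_\pm\to M^+$ be the inclusions, and put
\[\Delta_\psi=i_{+*}-i_{-*}\psi_*\colon H_1(R_+)\to H_1(M^+).\]
Every symplectic isomorphism $H_1(R_+)\to H_1(R_-)$ is induced by some $\psi$. Both classes $i_\pm^*\varphi$ are primitive, and the integral symplectic group is transitive on primitive vectors. So there is $\psi_0$ with $\varphi\circ\Delta_{\psi_0}=0$. Choose a prime $p$ which does not divide the value of $\varphi$ on any nontorsion difference. If $\psi_*\equiv\psi_{0*}\pmod p$, then the image of $\Delta_\psi$ contains no nontorsion difference.

The kernel of $H_1(R_+;\mathbb Q)\oplus H_1(R_-;\mathbb Q)\to H_1(M^+;\mathbb Q)$ is Lagrangian for the intersection form of $\partial M^+$. The map $\Delta_\psi$ is injective exactly when the graph of $-\psi_*$ is transverse to this kernel. This is a Zariski open condition. It is nonempty, because graphs of symplectic maps are dense in the Lagrangian Grassmannian. Congruence subgroups are Zariski dense in the symplectic group, so we can choose $\psi_*\equiv\psi_{0*}\pmod p$ with $\Delta_\psi$ injective. The image of $\Delta_\psi$ is then torsion-free, so it contains no nonzero difference of elements of $\mathcal F$.

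By Mayer--Vietoris, the kernel of $H_1(M^+)\to H_1(E)$ is the image of $\Delta_\psi$, and $H_1(E)\to H_1(Y)$ is injective. This proves (1). Since $\Delta_\psi$ is injective, the same sequences show that $H_2(Y)$ is generated by $H_2(M)$, by $\Sigma$, and by vertical tori in $F\times S^1$. The class $e(\bar\xi)+2\PD(A)$ vanishes on these tori and equals $2-2g$ on $\Sigma$. This proves (2).
\end{proof}

\section{Contact embeddings and contact surgery}\label{sec:emb}
We will characterize $f_*$ by its compatibility with $\iota$. To compare different hosts we need a relative form of the surgery theorem of Ding and Geiges \cite{dg}. The argument is theirs.

\begin{lemma}\label{lem:hosts}
Any two hosts of $M$ are joined by a finite chain of hosts with the following property. Neighbors are the two ends, in some order, of a cobordism formed by attaching Weinstein handles away from $M$, with $\Omega=0$ near the product region over $M$.
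\end{lemma}

\begin{proof}
Attach 2-handles along a Legendrian approximation of $\eta$, and extend $\Omega$ by a Thom form of their cores. The new host has $\Omega=0$. Attach 1-handles to make the complement of $M$ connected. We are left with two connected contact manifolds $W_0$ and $W_1$ which agree near their boundaries. It suffices to relate them by contact $(\pm1)$-surgeries in the interior.

Topologically, $W_1$ is obtained from $W_0$ by surgery on a link. Realize the link as a Legendrian link with nonzero contact surgery coefficients. By \cite{dg}, these surgeries can be replaced by contact $(\pm1)$-surgeries. We now have two contact structures on $W_1$ which agree near the boundary. Lutz twists in the interior make them both overtwisted and homotopic as plane fields relative to the boundary. They are then isotopic relative to the boundary \cite{el}. Finally, a Lutz twist is a pair of contact $(+1)$-surgeries \cite{dgs}.
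\end{proof}

\begin{prop}\label{prop:glue}
Let $f\colon N\to M$ be a contact embedding of sutured contact manifolds. There is a unique $\F$-linear map $f_*\colon\ech(N)\to\ech(M)$ such that
\begin{equation}\label{eq:char}
\iota_{M,Z}\circ f_*=\iota_{N,Z}\qquad\text{for every host $Z$ of $M$.}
\end{equation}
\end{prop}

\begin{proof}
Fix $x\in\ech^L(N)$. We show that for any finite collection of hosts there is $y\in\ech(M)$ with $\iota_{M,Z}y=\iota_{N,Z}x$ for all of them. This suffices. Indeed, we can include a fixed closure in the collection, and then $y$ is unique by Proposition \ref{prop:closure}. So $y$ is independent of the collection and linear in $x$.

Enlarge the collection so that it is connected by chains as in Lemma \ref{lem:hosts} and contains a host with $\Omega=0$. On each host choose a contact form $\lambda$ extending $\alpha$. Let $k\colon N_{r(L)}\to N\to M$ be the contraction of $N_{r(L)}$ followed by $f$. Choose $L'$ with $k^*\alpha/L'<\alpha_N^*/L$. Since $\phi_{-r}^*\alpha_r=\alpha^*$, the map $k_r=\phi_{-r}\circ k$ is an $L$-chart of $N$ in $(Z,\lambda_r/L')$ for every $r$. For large $r$, equation \eqref{eq:stretch} lets us define
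\[y_Z=(k_r)_\#x\in\E(\lambda_r/L')=\ech^{L'}(M)\otimes\Lambda .\]
Since $k_r$ is isotopic to $k$, we have $\iota_{M,Z}y_Z=\iota_{N,Z}x$.

Let $Z_+$ and $Z_-$ be neighbors in a chain. After adding pieces of symplectizations and scaling, their cobordism goes from $e^a\lambda_+$ to $\lambda_-$ and contains $([0,a]\times M,e^s\alpha)$, for some $a>0$. Replace its Liouville form by $e^s\alpha_r$ on this region, and multiply the form by $e^r$ elsewhere. The result is an exact cobordism from $e^a\lambda_{+,r}$ to $\lambda_{-,r}$. Fix $L''>e^aL'$. For large $r$ we get a map
\[\E(e^a\lambda_{+,r}/L'')\longrightarrow\E(\lambda_{-,r}/L'')=\ech^{L''}(M)\otimes\Lambda .\]
At both ends, $k_r$ is an $L$-chart of $N$ and $\phi_{-r}$ is an $L'$-chart of $M$. In the source we have $(k_r)_\#x=(\phi_{-r})_\#y_{Z_+}$. By Lemma \ref{lem:chart}(2), the same equation holds in the target. There it says that $y_{Z_-}$ and $y_{Z_+}$ have the same image in $\ech^{L''}(M)\otimes\Lambda$.

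Take $r$ large enough for all of the finitely many hosts and cobordisms. Then all the $y_Z$ define the same element $y\in\ech(M)\otimes\Lambda$. For a host with $\Omega=0$ the construction takes place over $\F$, so $y\in\ech(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1) and (2)]
Part (1) follows from uniqueness in Proposition \ref{prop:glue} and the isotopy invariance of $\iota$. Since $\iota$ preserves $[\emptyset]$ and is injective for a closure, $f_*c(N)=c(M)$.

By Proposition \ref{prop:closure}, $\ech(M)$ is finite-dimensional. Given $A\in H_1(N)$, apply Lemma \ref{lem:homology} to the set consisting of $f_*A$ and all $B$ with $\ech(M,B)\ne0$. Equation \eqref{eq:char} shows that $f_*$ sends $\ech(N,A)$ to $\ech(M,f_*A)$ and is homogeneous modulo $\gcd(d_{f_*A},2g-2)$. This holds for all large $g$, so $f_*$ is homogeneous modulo $d_{f_*A}$.
\end{proof}

The precise form of Theorem \ref{thm:main}(3) is the following.

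\begin{prop}\label{prop:handles}
\begin{enumerate}
\item Attaching a contact 1-handle induces an isomorphism.
\item In the notation of Lemma \ref{lem:bs}, let $f\colon M\to M_\gamma$ be the inclusion. Let $Y$ be a closure of $\widetilde M$, and let $X$ be the Weinstein cobordism from $Y$ to the result $Y_K$ of contact $(+1)$-surgery on $K$. Then $\iota_{M,Y}$ and $\iota_{M_\gamma,Y_K}$ are isomorphisms onto $\ech(Y|\Sigma)$ and $\ech(Y_K|\Sigma)$, and
\[\iota_{M_\gamma,Y_K}\circ f_*=\Phi(X)\circ\iota_{M,Y}.\]
\end{enumerate}
\end{prop}

\begin{proof}
A closure of $M\cup h^1$ is also a closure of $M$. So (1) follows from \eqref{eq:char} and Proposition \ref{prop:closure}.

The manifold $Y_K$ is a closure of $\widetilde M_K$, which is equivalent to $M_\gamma\cup h^1$. Together with (1), this gives the two isomorphisms in (2). The cobordism $X$ is a product over $M$. Hence Lemma \ref{lem:chart}(2) and \eqref{eq:char} give
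\[\Phi(X)\circ\iota_{M,Y}=\iota_{M,Y_K}=\iota_{M_\gamma,Y_K}\circ f_*.\qedhere\]
\end{proof}

\section{Consecutive bypass maps form an exact sequence}\label{sec:bypass}
As in \cite[Section 5]{bs1}, we reduce the statement to the surgery exact triangle.

A bypass is a half-disk with Legendrian boundary. The contact planes twist $-1$ relative to it along the attaching arc and $0$ along the other boundary arc \cite{honda}. Attaching it amounts to attaching a contact 1-handle whose core is this other arc, followed by a contact 2-handle whose core is the rest of the half-disk \cite{ozbagci}. Write
\[N^0=M^0\cup h^1,\qquad M^1=N^0\cup h^2 .\]
Turned upside down, this attachment is again a bypass attachment, with the roles of the handles exchanged. So there is a bypass $D_-\subset M^1$ with $\partial D_-=a\cup b$, where $a\subset\partial M^1$ and $b$ is the cocore of $h^2$. The arc $a$ crosses the three strands of the new dividing set, and it is the next attaching arc in the bypass triple. Let $D_+$ be the next bypass, with $\partial D_+=a\cup c$, and write
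\[N^1=M^1\cup\bar h^1,\qquad M^2=N^1\cup\bar h^2 .\]

\begin{proof}[Proof of Theorem \ref{thm:main}(4)]
The handle $\bar h^1$ has core $c$ and is attached at the endpoints of $b$. So it is the auxiliary 1-handle of Lemma \ref{lem:bs} for $h^2$.

Let $Y_0$ be a closure of $\widetilde N^0$, and let $Y_1$ be obtained from it by the contact $(+1)$-surgery corresponding to $h^2$. By Lemma \ref{lem:bs}, $Y_1$ is a closure of $\widetilde N^1$, and the core of the surgery torus is the Legendrian knot $K^*=b\cup c$. Thus $Y_0$ is obtained from $Y_1$ by surgery on $K^*$ with coefficient $-1$ relative to the contact framing.

Let $Y_2$ be obtained from $Y_1$ by the surgery corresponding to $\bar h^2$. This is surgery on the attaching curve $\gamma$ of $\bar h^2$, with the surface framing. The disk $D=D_-\cup D_+$ has boundary $K^*$, and the contact planes do not twist relative to $D$ along $K^*$. The intersection $D\cap N^1$ is an annulus from $K^*$ to $\gamma$, transverse to $\partial N^1$. It gives an isotopy from $K^*$ with the contact framing to $\gamma$ with the surface framing. Hence $Y_2$ is obtained from $Y_1$ by surgery on $K^*$ with coefficient $0$.

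So $Y_1$, $Y_0$, $Y_2$ are the surgeries on $K^*$ with coefficients $\infty$, $-1$, $0$. Our two Weinstein cobordisms are the two cobordisms of this surgery triad which meet $Y_1$. The curve $\eta$ avoids the surgery region. The surgery exact triangle with local coefficients \cite[Theorem 2.4 and Section 5]{kmos} therefore says that
\[\HM^*(Y_0)\to\HM^*(Y_1)\to\HM^*(Y_2)\]
is exact. The surface $\Sigma$ also avoids the surgery region, so the sequence splits according to $\langle c_1,\Sigma\rangle$. By Theorem \ref{thm:ht}, Proposition \ref{prop:handles}, and \eqref{eq:char}, the summand with $\langle c_1,\Sigma\rangle=2-2g$ is the sequence in Theorem \ref{thm:main}(4) tensored with $\Lambda$. Exactness over $\Lambda$ implies exactness over $\F$.
\end{proof}

\section{Sutured ECH and sutured Floer homology}\label{sec:sfh}
We use the following results. Heegaard Floer groups of closed manifolds are taken over $\Lambda$ and twisted by $\eta$.
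\begin{enumerate}
\item[(F1)] There is a relatively graded isomorphism $\ech(Y,A)\cong\hfp(-Y,\s_{\bar\xi}+\PD(A))$ which sends $[\emptyset]$ to a unit multiple of the contact class $c^+(\bar\xi)$ \cite{cgh123}. See also \cite[Theorem 1.1]{bs2} for the twisted statement and \cite{ramos} for gradings.
\item[(F2)] Suppose $(E,\xi_E)$ is obtained from $(M,\xi)$ by gluing along a convex surface with boundary-parallel dividing set. Then $\sfh(-M,-\Gamma)$ includes into $\sfh(-E,-\Gamma_E)$ as a direct summand, and $\EH(\xi)$ is sent to $\EH(\xi_E)$ \cite[Section 6]{hkm1}. If $E$ is a knot complement with two meridional sutures and the surface is a Seifert surface, this summand is knot Floer homology in the extreme Alexander grading \cite[Theorem 1.5]{ju2}.
\item[(F3)] The map induced by a contact $(+1)$-surgery preserves $\EH$ \cite[Section 4]{hkm1}. It preserves $c^+$ up to a unit \cite[Theorem 4.2]{os3}; see \cite{bs2} for twisted coefficients.
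\end{enumerate}
The inclusion in (F2) comes from an identification of generators in Heegaard diagrams, under which a domain for $M$ gives a domain for $E$ of the same Maslov index. So it preserves relative gradings. On Spin$^c$ structures it is given by gluing vector fields.

Let $\hfp(-Y|\Sigma)$ be the sum of the groups in (F1) over all $A$ with $A\cdot\Sigma=0$. Isomorphisms between this group and sutured Floer homology were constructed by Lekili \cite{lekili} and by Baldwin and Sivek \cite{bs2}. We need one which works for the closures of Lemma \ref{lem:homology} and which respects gradings and contact classes at the same time.

\begin{lemma}\label{lem:hf}
Suppose $M=M^+$ is obtained from a product sutured contact manifold $P$ by contact $(+1)$-surgery on a link $\mathbb L$ in its interior. For every closure $Y=E\cup(F\times S^1)$ there is an isomorphism
\[\Psi\colon\sfh(-M,-\Gamma)\otimes\Lambda\to\hfp(-Y|\Sigma).\]
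It sends the summand for $\s_\xi+\PD(A)$ homogeneously into the summand for $\s_{\bar\xi}+\PD(A)$, and it sends $\EH(\xi)$ to a unit multiple of $c^+(\bar\xi)$.
\end{lemma}

\begin{proof}
The proof has four steps.

\step{1} Fill $\partial E$ so that $S^1_t$ becomes the meridian. This gives a knot $K'\subset Z'$ with Seifert surface $R_+$, and decomposing $E$ along $R_+$ gives $M$. Filling $F\times S^1$ in the same way gives the Borromean knot $B\subset\#^2(S^1\times S^2)$. It is fibered of genus one, so its twisted knot Floer homology in each extreme Alexander grading is $\Lambda$.

Let $(Z,K)$ be the connected sum of these two pairs, with the orientation of the ambient manifold reversed. The knot $K$ has a Seifert surface of genus $g$. Its zero surgery $Z_0$ is $-Y$, and the Seifert surface caps off to $\Sigma$. Orient $K$ so that the summand in (F2) is in the bottom Alexander grading. By (F2) and the K\"unneth formula \cite[Section 7]{os2},
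\begin{equation}\label{eq:hfk}
\sfh(-M,-\Gamma)\otimes\Lambda\cong\hfk(Z,K,-g).
\end{equation}

\step{2} We now use the argument of \cite[Lemma 5.1]{ni1}, keeping track of Spin$^c$ structures; see also \cite[Sections 2 and 3]{ni2} for surgery formulas with twisted coefficients. Take a properly embedded arc in $F$ which meets $\eta$ once. Its product with $S^1$ caps off to a sphere in $Z$ which meets $\eta$ once. Therefore $\hfp(Z)=0$ \cite[Lemma 2.1]{ni1}.

Fix a Spin$^c$ structure $\s$ on $Z$, and let $\mathcal K$ be the corresponding twisted knot complex, with filtrations $i$ and $j$. Consider
\[0\to\mathcal K\{i\ge0,\ j\le-g\}\to\mathcal K\{i\ge0\text{ or }j\ge1-g\}\to\mathcal K\{j\ge1-g\}\to0 .\]
The last complex computes $\hfp(Z,\s)=0$. By the adjunction inequality, $\hfk$ vanishes in Alexander gradings below $-g$. So the homology of the first complex is that of its subquotient at $(i,j)=(0,-g)$, namely $\hfk(Z,K,\s,-g)$.

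Let $\mathfrak t$ be the Spin$^c$ structure on $Z_0$ which agrees with $\s$ on the knot complement and has Chern number $2-2g$ on the capped Seifert surface. For large $p$, the large surgery formula \cite[Section 4]{os2} identifies the homology of the middle complex with $\hfp(Z_p,[\mathfrak t])$, where $[\mathfrak t]$ is the Spin$^c$ structure corresponding to $\mathfrak t$. In the integer surgery exact sequence \cite[Section 9]{os1} the terms $\hfp(Z)$ vanish. For large $p$ it therefore gives an isomorphism $\hfp(Z_0,\mathfrak t)\to\hfp(Z_p,[\mathfrak t])$. Altogether,
\begin{equation}\label{eq:zero}
\hfk(Z,K,\s,-g)\cong\hfp(Z_p,[\mathfrak t])\cong\hfp(Z_0,\mathfrak t).
\end{equation}

Both surgery isomorphisms count triangles in a single Spin$^c$ structure. For the large surgery map this holds by definition. The other map comes from a 4-manifold bounded by $Z_0$, $Z_p$, and a lens space, and a Spin$^c$ structure on it is determined by its restrictions to $Z_0$ and to the lens space. So \eqref{eq:zero} is homogeneous for the relative grading of $\hfp(Z_0,\mathfrak t)$. Define $\Psi$ by composing \eqref{eq:hfk} with the sum of the maps \eqref{eq:zero}.

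\step{3} A Spin$^c$ structure on $Y$ is determined by its restrictions to $E$ and $F\times S^1$ and by its Chern number on $\Sigma$. The isomorphisms in Step 2 preserve the restriction to the knot complement and the sign of the Chern number. The knot Floer homology of $B$ is supported in the torsion Spin$^c$ structure. Together with (F2), this shows that $\Psi$ covers the map which extends a vector field on $M$ by $\partial_t$. By Section \ref{ss:closure}, this map sends $\s_\xi+\PD(A)$ to $\s_{\bar\xi}+\PD(A)$.

\step{4} Let $Y_P$ be the closure of $P$ with the same exterior as $Y$, and define $\Psi_P$ in the same way, using the same $p$. The link $\mathbb L$ is disjoint from $\eta$ and from the Seifert surface. So the triangle maps for surgery on $\mathbb L$ preserve both filtrations of the knot complexes, and they act on the first factor in the K\"unneth formula. By associativity of triangle counts, they commute with the two surgery isomorphisms in \eqref{eq:zero}.

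By (F2) and (F3), the surgery map on $\hfk$ sends the image of $\EH(P)$ under \eqref{eq:hfk} to the image of $\EH(\xi)$. Hence
\[\Psi(\EH(\xi))=G\big(\Psi_P(\EH(P))\big),\]
where $G\colon\hfp(-Y_P|\Sigma)\to\hfp(-Y|\Sigma)$ is the surgery map.

The class $\EH(P)$ generates the one-dimensional sutured Floer homology of the product. So $\Psi_P(\EH(P))$ generates $\hfp(-Y_P|\Sigma)\cong\Lambda$. The product contact form on $P$ has no closed orbits, so $c(P)\ne0$. By Proposition \ref{prop:closure} and (F1), the contact class of $Y_P$ is also a generator. Now (F3) shows that $\Psi(\EH(\xi))$ is a unit multiple of $c^+(\bar\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sfh}]
Equivalences and contact 1-handles change neither side of the theorem, including the splittings, gradings, and contact classes. For ECH this is Theorem \ref{thm:main}(1)--(3). For $\sfh$, a 1-handle only adds a band to the boundary of the Heegaard surface, which does not affect the chain complex \cite[Lemma 9.13]{ju1} or its contact generator.

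A partial open book presents $M$ as a product with contact 2-handles attached \cite[Theorem 1.3]{hkm1}; see \cite[Section 2.2]{bs2}. By Lemma \ref{lem:bs}, we may therefore assume that $M$ is obtained from a product by contact $(+1)$-surgeries. This remains true after further 1-handles are attached.

Let $\mathcal F$ consist of $0$ and the finitely many $A$ for which one of the two groups in the theorem is nonzero. Choose a large $g$ such that, for each $A\in\mathcal F$:
\begin{itemize}
\item if $d_A\ne0$, then $d_A$ divides $2g-2$;
\item if $d_A=0$, then $2g-2$ exceeds the sum of the widths of the two groups.
\end{itemize}
Here the width is the difference between the largest and smallest degrees. Take the closure given by Lemma \ref{lem:homology}. For each $A\in\mathcal F$, Proposition \ref{prop:closure}, (F1), and Lemma \ref{lem:hf} give isomorphisms
\begin{align*}
\ech(M,A)\otimes\Lambda&\cong\ech(Y,A)\cong\hfp(-Y,\s_{\bar\xi}+\PD(A))\\
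&\cong\sfh(-M,-\Gamma,\s_\xi+\PD(A))\otimes\Lambda .
\end{align*}
The composition is homogeneous modulo $\gcd(d_A,2g-2)$. If $d_A\ne0$, this number is $d_A$. If $d_A=0$, the degrees of its homogeneous components are congruent modulo $2g-2$ and differ by less than $2g-2$, so they are equal. In both cases the composition preserves the relative $\Z/d_A$-grading. For $A=0$ it sends $c(M)$ to a unit multiple of $\EH(\xi)$.

Thus the two $\F$-vector spaces have equal dimensions in corresponding degrees. The contact classes are either both zero, or both nonzero and in corresponding degrees. Choosing homogeneous bases which contain them, when they are nonzero, gives the required isomorphism over $\F$.
\end{proof}

\section{Proof of Proposition \ref{prop:closure}}\label{sec:proof}
Write $\E_\Sigma(\mu)$ for the part of $\E(\mu)$ in homology classes with $A\cdot\Sigma=0$, and use the same subscript for chain complexes. We will prove the following statement for every $r\ge0$:
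\begin{equation}\label{eq:window}
\begin{gathered}
\text{if $0<a<b$ and $[a,b]\cap\Spec(M)=\emptyset$, then}\\
\E_\Sigma(\lambda_r/a)\to\E_\Sigma(\lambda_r/b)\ \text{ is an isomorphism.}
\end{gathered}
\end{equation}
Step 1 deduces the proposition from \eqref{eq:window}, and Steps 2--5 prove \eqref{eq:window}.

\step{1} Fix $L\notin\Spec(M)$, and choose $\delta>0$ with $[e^{-\delta}L,L]\cap\Spec(M)=\emptyset$. If $r\le r'$ are close, then $\lambda_r\le\lambda_{r'}\le e^\delta\lambda_r$. So we have maps
\[\E_\Sigma(e^\delta\lambda_{r'}/L)\to\E_\Sigma(e^\delta\lambda_r/L)\to\E_\Sigma(\lambda_{r'}/L)\to\E_\Sigma(\lambda_r/L).\]
By \eqref{eq:window}, both compositions of two consecutive maps are isomorphisms. Hence the middle map is bijective, and then so are the other two.

Subdividing $[0,r]$ shows that $\E_\Sigma(\lambda_r/L)\to\E_\Sigma(\lambda/L)$ is an isomorphism for every $r$. By \eqref{eq:stretch}, for large $r$ its source is $\ech^L(M)\otimes\Lambda$. Choose $L'>L$ with $[L,L']\cap\Spec(M)=\emptyset$. Using \eqref{eq:window} once more, we see that
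\[(\phi_{-r})_\#\colon\ech^L(M)\otimes\Lambda\to\E_\Sigma(\lambda/L')\]
is an isomorphism. The direct limit of these maps is $\iota_{M,Y}$, which is therefore an isomorphism onto $\ech(Y|\Sigma)$.

\step{2} Fix $r$, $a$, and $b$. Perturb $\lambda_r$ slightly outside $M\cup U$ to a form $\lambda^0$ whose orbits outside $U$ of action at most $b$ are nondegenerate. Property \eqref{eq:positive} persists. The orbits in $U$ of action at most $b$ fill finitely many tori in the interior of $U$.

Near such a torus, choose linear coordinates $(u,v)\in(\R/\Z)^2$ in which the orbits are the $u$-circles. Since the curve $(x,y)$ has positive curvature, there is a transverse coordinate $p$ such that the torus is $\{p=p_0\}$ and
\[\lambda^0=k(p)\,du+p\,dv,\qquad k(p_0)>0,\quad k'(p_0)=0,\quad k''(p_0)<0 .\]
Near each torus make the usual Morse--Bott perturbation \cite{bo,hs}
\[\lambda^\epsilon=(1+\epsilon\chi(p)\cos2\pi v)\,\lambda^0,\]
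where $\chi$ is a cutoff function equal to $1$ near $p_0$. For small $\epsilon$, in the action range considered, each torus leaves exactly two simple orbits. One is an elliptic orbit $\ee$ at $v=0$, with small positive rotation angle. The other is a positive hyperbolic orbit $\hh$ at $v=1/2$, of smaller action. In the trivialization of $\bar\xi$ by $\partial_p$, the iterates of $\ee$ in this range have Conley--Zehnder index $1$, and $\hh$ has index $0$.

Put $a'=e^{-\delta}a$ and $b'=e^{-\delta}b$, with $\delta>0$ small and generic, so that $[a',b']$ misses $\Spec(M)$. We can arrange that $e^\delta\lambda^\epsilon>\lambda_r$, with $e^\delta\lambda^\epsilon$ as close to $\lambda_r$ as we like. By the definition of $\E$, it suffices to prove that
\[Q=\ecc_\Sigma^{b'}(Y,\lambda^\epsilon)/\ecc_\Sigma^{a'}(Y,\lambda^\epsilon)\]
is acyclic for small $\epsilon$. Fix a compatible complex structure on $\bar\xi$ which is $T^2$-invariant on $U$. It determines almost complex structures $J^\epsilon$ for all $\epsilon\ge0$. We define $Q$ using a generic $J$ very close to $J^\epsilon$.

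The $\lambda^0$-action takes finitely many values on the generators of $Q$, and it differs from the $\lambda^\epsilon$-action by $O(\epsilon)$. For small $\epsilon$ it therefore defines a finite filtration of $Q$. The differential $\partial_0$ of the associated graded complex counts currents of energy $O(\epsilon)$.

\step{3} Let $\mathcal C$ be the nontrivial component of a current counted by $\partial_0$. We claim that, for small $\epsilon$, it is a cylinder from $\ee$ to $\hh$ near one of the tori.

Take such curves with $\epsilon\to0$, choose a point on each, and translate these points to $s=0$. By Gromov compactness for currents \cite[Section 5]{hu}, a subsequence converges locally to a $J^0$-holomorphic current of zero energy through the limit point. Its slices have action at most $b$. So the limit point lies on a closed orbit of $\lambda^0$ of action at most $b$. Thus, for small $\epsilon$, the curve $\mathcal C$ lies over a small neighborhood of the union of these orbits. Being connected, it lies near a single torus or a single nondegenerate orbit.

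In either case its positive and negative ends have the same total multiplicity, for homological reasons. Near a nondegenerate orbit this forces zero energy, which is impossible. Near a torus, $\hh$ occurs at most once at each end. Positivity of energy then forces $\mathcal C$ to go from $\ee^m$ to $\ee^{m-1}\hh$ for some $m\ge1$.

The rotation angle of $\ee$ is small and positive, so the partition conditions give $m$ simple positive ends. Let $n$ be the number of negative ends at $\ee$. Then
\[1=\operatorname{ind}\mathcal C=\big(2g(\mathcal C)-2+m+n+1\big)+m-n=2g(\mathcal C)+2m-1 .\]
So $m=1$ and $g(\mathcal C)=0$, as claimed.

\step{4} We count these cylinders, first for $J^\epsilon$, which is invariant under translation in $u$ near the torus. A cylinder from $\ee$ to $\hh$ has index $1$ and normal Chern number $0$. It is therefore immersed and automatically regular \cite{wendl1}, and so it is isolated modulo translation in $s$. Translation in $u$ must then preserve it up to translation in $s$. This gives a continuous homomorphism $S^1\to\R$, which is trivial. Hence the cylinder is $u$-invariant.

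An invariant curve is tangent to $\partial_u$ and $J^\epsilon\partial_u$. Put
\[\mathcal H=\lambda^\epsilon(\partial_u)=(1+\epsilon\chi(p)\cos2\pi v)\,k(p).\]
Then $d\mathcal H=-d\lambda^\epsilon(\partial_u,\cdot)$. So $J^\epsilon\partial_u$ projects to $-\nabla\mathcal H$ on the $(p,v)$-annulus, for the metric induced from $\bar\xi$. The invariant cylinders from $\ee$ to $\hh$ thus correspond to the gradient lines of $\mathcal H$ from its maximum to its saddle. There are exactly two of these, and together they go once around the $v$-circle.

We obtain two cylinders $\mathcal C_1$ and $\mathcal C_2$, and $[\mathcal C_1-\mathcal C_2]$ is the class of the torus up to sign. They are regular. Cylinders from $\ee$ to $\hh$ cannot break, since no orbit set near the torus has intermediate action. So the count is the same for $J$ close to $J^\epsilon$. The curve $\eta$ meets the torus once, so the total weight is
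\[\omega=q^{\int_{\mathcal C_1}\Omega}\,(1+q^{\pm1})\ne0 .\]

The union of $\mathcal C_i$ with trivial cylinders has ECH index $1$ whenever its ends are admissible. Trivial cylinders away from the torus do not change the index. For those over $\ee$, the relative class is represented by a chain in the torus. Its relative Chern number and relative self-intersection vanish in the trivialization by $\partial_p$. So the index from $\ee^m$ to $\ee^{m-1}\hh$ is $m-(m-1)=1$.

\step{5} By Steps 3 and 4, the associated graded complex of $Q$ is a direct sum. A summand is specified by an orbit set outside $U$ and a total multiplicity $m\ge0$ for each torus. It is the tensor product, over the tori with $m>0$, of the complexes
\[\Lambda\cdot\ee^m\xrightarrow{\ \omega\ }\Lambda\cdot\ee^{m-1}\hh .\]
These complexes are acyclic because $\Lambda$ is a field. So every summand with some $m>0$ is acyclic.

A summand with all multiplicities zero would be generated by an orbit set outside $U$ having zero intersection with $\Sigma$. By \eqref{eq:positive} this orbit set lies in $M$, so its action is in $\Spec(M)$ and not in $[a',b']$. Hence there is no such summand, and $Q$ is acyclic. This proves \eqref{eq:window} and Proposition \ref{prop:closure}.\qed

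\end{document}
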